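\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\frg{\mathfrak{g}}
\newcommand\fm{\mathfrak{m}}
\newcommand\frn{\mathfrak{n}}
\newcommand\fro{\mathfrak{o}}
\newcommand\frt{\mathfrak{t}}
\newcommand\bg{\mathbf{g}}
\newcommand\bI{\mathbf{I}}
\newcommand\sD{\mathsf{D}}
\newcommand\sT{\mathsf{T}}
\newcommand\Ad{\mathrm{Ad}}
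\newcommand\Lie{\operatorname{Lie}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\Fl{\mathrm{Fl}}
\newcommand\Hess{\mathrm{Hess}}
\newcommand\IC{\mathrm{IC}}
\newcommand\ev{\mathrm{ev}}
\newcommand\triv{\mathrm{triv}}
\newcommand\Wa{W_{\mathrm{aff}}}
\newcommand\Onil{\cO^{\mathrm{nil}}}
\newcommand\ov{\overline}
\newcommand\wt{\widetilde}
\newcommand\tl[1]{[\![#1]\!]}
\newcommand\lr[1]{(\!(#1)\!)}

\title[The isoclinic Deligne--Simpson problem]{A short proof of the Jakob--Yun criteria for the isoclinic Deligne--Simpson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jakob and Yun found two criteria for the existence of a $G$-connection on $\PP^1$ with an isoclinic irregular singularity at $\infty$ and a given residue at $0$. One involves an affine Springer fiber, the other a simple module over the rational Cherednik algebra. We prove both directly. The first comes from the implicit function theorem in finite dimensions, and the second from a computation with divided differences. We use no moduli space of connections or Higgs bundles and no perverse filtration. The argument also removes the ellipticity hypothesis from the second criterion.
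\end{abstract}

\maketitle
\tableofcontents

\section{The problem and the two criteria}

\subsection{Earlier work}
The Deligne--Simpson problem asks which local data are realized by a connection on a punctured curve. For irreducible connections on the trivial vector bundle over $\PP^1$, it was solved with quivers by Crawley-Boevey \cite{CB} for simple poles and by Hiroe \cite{Hi} for unramified irregular poles. Kulkarni, Livesay, Matherne, Nguyen and Sage \cite{KLMNS} treated a ramified case with two singular points. Jakob and Yun \cite{JY} extended that setting to all reductive groups and all isoclinic irregular types, and proved a geometric and an algebraic criterion for existence.

Their proof has two large inputs. The geometric criterion uses the Hodge moduli spaces of \cite{BBAMY}, with a contracting $\Gm$-action and an identification of the central Hitchin fiber. The algebraic criterion uses the realization of a simple Cherednik module by Oblomkov and Yun \cite{OY}, which rests on the perverse filtration and Ng\^o's support theorem \cite{Ngo}.

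More recently, Kamgarpour and Whitbread \cite{KW} found the possible unipotent monodromies for exceptional groups, using the Riemann--Hilbert correspondence and point counts by computer. Yun \cite{Yun} related reduction types to Weyl group representations for general affine Springer fibers, again through a perverse filtration. Neither paper sets out to reprove the two criteria.

\subsection{Main result (nilpotent residues)}
We prove the criteria without either of these inputs. Here is their simplest form. The notation and the full statements follow.

\begin{theorem}\label{th:intro}
Let $\nu>0$ be a rational number whose denominator is a regular number of $W$, and let $\cO$ be a nilpotent orbit. The following are equivalent:
\begin{enumerate}
\item some $G$-connection on $\Gm$ is isoclinic of slope $\nu$ at $\infty$ and has a simple pole at $0$ with residue in $\cO$;
\item the Springer representation $E_\cO$ occurs in $L_\nu(\triv)$;
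\item $\ov\cO+t\frg\tl{t}$ contains a homogeneous element of slope $\nu$.
\end{enumerate}
\end{theorem}

For elliptic denominators this is \cite[Theorem 1.3]{JY}.

\subsection{Setup}
Throughout, $G$ is a connected complex reductive group, $T\subset B$ are a maximal torus and a Borel subgroup, and $W$ is the Weyl group. We write $\cN\subset\frg$ for the nilpotent cone, $\chi:\frg\to\frg/\!/G$ for the quotient map, and $\frt_\QQ=X_*(T)\otimes\QQ\subset\frt$. An element of $W$ is \emph{regular} if it has a regular eigenvector in $\frt$. Its order is then called a \emph{regular number}.

At $\infty$ we use the rings
\[
K=\CC\lr{t^{-1}},\qquad \ov K=\bigcup_n\CC\lr{t^{-1/n}},\qquad \fro=\bigcup_n\CC\tl{t^{-1/n}}.
\]
The automorphism $\sigma:t^r\mapsto e^{2\pi ir}t^r$ of $\ov K$ has fixed field $K$. Each $x\in\frt_\QQ$ defines $t^x\in T(\ov K)$. We identify a connection $d+C\,dt/t$ with $C$, so that the gauge action is
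\[
g*C=\Ad(g)C-tg'g^{-1},\qquad g'=dg/dt.
\]

\subsection{Isoclinic connections}
Let $A=\sum_{0<r\le\nu}A_rt^r$ be a finite sum with $r\in\QQ$, $A_r\in\frt$ and $A_\nu$ regular. We say that $C\in\frg(K)$ \emph{has irregular type $A$} if $g*C\in A+\frg(\fro)$ for some $g\in G(\ov K)$. If such a $C$ exists, $A$ is an \emph{isoclinic irregular type of slope $\nu$}. (The convention of \cite{JY} replaces $A$ by $-A$, which affects none of the statements.)

Every $G$-bundle on the affine line is trivial. Thus the existence problem for connections on $\Gm$ with a simple pole at $0$ takes the following form.

\begin{defn}
Let $\cO\subset\frg$ be an adjoint orbit. The problem $DS_G(A,\cO)$ is \emph{solvable} if some $C\in\cO+t\frg[t]$ has irregular type $A$. The problem $DS_G(\nu,\cO)$ is solvable if $DS_G(A,\cO)$ is solvable for some $A$ of slope $\nu$.
\end{defn}

\subsection{The induced orbit}\label{ss:Onil}
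Take $y\in\cO$ with Jordan decomposition $y_s+y_n$. Let $\cO_n$ be the $C_G(y_s)$-orbit of $y_n$. Let $P$ be a parabolic subgroup with Levi factor $C_G(y_s)$ and nilradical $\frn_P$. The induced orbit $\Onil$ of \cite{LS} is the nilpotent orbit that meets $\cO_n+\frn_P$ in a dense subset. For a nilpotent orbit $\cO$, let $E_\cO$ be the Springer representation attached to the trivial local system on $\cO$, normalized so that the regular orbit gives the trivial representation.

\subsection{The spherical module}\label{ss:L}
The rational Cherednik algebra with parameter $\nu$ acts on $\CC[\frt^*]$ through multiplications, $W$, and the commuting Dunkl operators
\[
\sD_\xi=\partial_\xi-\nu\sum_{\alpha>0}\frac{\xi(\alpha^\vee)}{\alpha^\vee}(1-s_\alpha),\qquad \xi\in\frt^*.
\]
This module has a unique simple quotient $L_\nu(\triv)$. The kernel of the quotient map consists of those $u$ with $(f(\sD)u)(0)=0$ for all $f\in\CC[\frt]$; see \cite{DO}.

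\begin{theorem}[Algebraic criterion]\label{th:alg}
For every isoclinic irregular type $A$ of slope $\nu$ and every adjoint orbit $\cO$, the problem $DS_G(A,\cO)$ is solvable if and only if $E_{\Onil}$ occurs in $L_\nu(\triv)$.
\end{theorem}

In particular, solvability depends on $A$ only through $\nu$. Jakob and Yun prove Theorem \ref{th:alg} for elliptic denominators \cite[Theorem 1.9]{JY}. They treat the other slopes by the next statement \cite[Theorem 1.11]{JY}.

\begin{theorem}[Reduction to a Levi subgroup]\label{th:levi}
With $A$ and $\cO$ as above, let $w\in W$ be a regular element whose order is the denominator of $\nu$, and put $M=C_G(\frt^w)$. Then $DS_G(A,\cO)$ is solvable if and only if $DS_M(\nu,\cO')$ is solvable for some nilpotent $M$-orbit $\cO'\subset\fm\cap\ov{\Onil}$.
\end{theorem}

\subsection{Affine Springer fibers}\label{ss:asf}
Call $\psi\in\frg\lr{t}$ \emph{homogeneous of slope $\nu$} if $\chi(\psi)=\chi(Xt^\nu)$ for a regular semisimple $X\in\frg$. For $\nu=d/m$, this says that $\psi$ is regular semisimple and that $\psi(s^mt)$ is conjugate to $s^d\psi(t)$ for all $s\in\CC^\times$. The value $\chi(\psi)$ determines $\psi$ up to $G\lr{t}$-conjugacy, because torsors under tori over $\CC\lr{t}$ are trivial. For a closed $G$-stable subset $Z\subset\cN$, put
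\[
\Gr_{\psi,Z}=\{g\in G\lr{t}/G\tl{t}:\ \Ad(g^{-1})\psi\in Z+t\frg\tl{t}\}.
\]
Since $\nu>0$, the whole affine Springer fiber is $\Gr_\psi=\Gr_{\psi,\cN}$. The following is \cite[Theorem 1.13]{JY}.

\begin{theorem}[Geometric criterion]\label{th:geom}
With $A$ and $\cO$ as above, let $\psi\in\frg\lr{t}$ satisfy $\chi(\psi)=\chi(A_\nu t^\nu)$. Then $DS_G(A,\cO)$ is solvable if and only if $\Gr_{\psi,\ov{\Onil}}\ne\varnothing$.
\end{theorem}

\subsection{Method and sources}
Section \ref{s:geom} proves Theorem \ref{th:geom}. In a suitable gauge, the top homogeneous part of a connection is a conjugate of $\psi$. Conversely, $\psi$ can be perturbed into a rescaled connection, and only finitely many Laurent coefficients have to be matched. The rescaling is the $\Gm$-action used in \cite{BBAMY,JY}. The linear identity \eqref{eq:span} replaces the smoothness of the residue map in \cite{JY}.

Section \ref{s:alg} identifies $L_\nu(\triv)$, as a $W$-module, with the ring generated by tautological classes on a union of Hessenberg varieties. For elliptic slopes this identification is due to Oblomkov and Yun \cite{OY}, after work of Varagnolo and Vasserot \cite{VV}. Our proof of it is the elementary Proposition \ref{p:ideal}, together with two lemmas built on known ideas. Lemma \ref{l:J} uses Cherednik's evaluation pairing and his comparison of rational and trigonometric operators \cite{Ch}. Lemma \ref{l:hess} follows the treatment of Hessenberg varieties in \cite{GKM} and \cite[\S5]{OY}.

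Section \ref{s:end} finishes the proofs. Its use of the Springer sheaf and its Levi reduction are adapted from \cite[\S3]{JY}. No result of \cite{BBAMY,JY,OY,VV} is assumed. Apart from standard facts on reductive groups, loop groups and equivariant cohomology, we quote Cherednik's relation \eqref{eq:cher}, two theorems of Deligne on smooth projective families, and classical Springer theory. Each is stated where it is needed.

\section{Connections and the geometric criterion}\label{s:geom}

\subsection{Gradings}
Put $\bg=\frg[t,t^{-1}]$. A point $x\in\frt_\QQ$ defines a grading
\[
\bg=\bigoplus_{r\in\QQ}\bg_r,\qquad \bg_r=\bg\cap t^r\Ad(t^{-x})\frg,
\]
in which $t^k\frg_\alpha$ has degree $\alpha(x)+k$ and $t^k\frt$ has degree $k$. Fix a nondegenerate invariant symmetric form on $\frg$. Its constant term in $t$ is a $G[t,t^{-1}]$-invariant form on $\bg$, under which $\bg_r$ is dual to $\bg_{-r}$ and $(t\frg[t])^\perp=\frg[t]$.

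The following observation supplies the transversality needed for both criteria.

\begin{lemma}\label{l:key}
Let $\psi\in\bg_\nu$ be regular semisimple. If $z\in\bg_{<0}$ commutes with $\psi$ and is $G\lr{t}$-conjugate into $\frg\tl{t}$, then $z=0$.
\end{lemma}

\begin{proof}
Write $\Ad(t^x)\psi=Xt^\nu$ and $\Ad(t^x)z=\sum_{r<0}z_rt^r$. The $z_r$ lie in the Cartan subalgebra centralizing $X$. So, in a faithful representation of $G$, the element $z$ is semisimple and its eigenvalues are linear combinations of negative powers of $t$. They are also integral over $\CC\tl{t}$, hence zero.
\end{proof}

The next lemma is a case of the reduction theory of \cite{BV}.

\begin{lemma}\label{l:normal}
Suppose $C\in\frg(K)$ has isoclinic irregular type $A$. Then there are $h\in G$, $x\in\frt_\QQ$ and $g_1\in G(K)$ such that
\[
(ht^xg_1)*C\in A+\frt\qquad\text{and}\qquad \wt A:=\Ad(ht^x)^{-1}A\in\bg.
\]
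For the grading defined by $x$, every element of $\wt A+\bg_{\le0}$ has irregular type $A$.
\end{lemma}

\begin{proof}
First gauge $C$ into $A+\frg(\fro)$. For $r\ge0$ and $Y\in\frg$, gauging by $\exp(Yt^{-r-\nu})$ adds $[Y,A_\nu]t^{-r}$ and lower powers of $t$. As $A_\nu$ is regular, we can thus remove the terms outside $\frt$ one after another. A gauge transformation in $T(\fro)$ then removes the negative powers. This gives
\[
g*C=D:=A+A_0,\qquad g\in G(\ov K),\quad A_0\in\frt.
\]
Choose a decomposition $\CC=\QQ\oplus\Sigma$ of $\QQ$-vector spaces. After gauging by $t^\mu$ for some $\mu\in\frt_\QQ$, we may assume $A_0\in X_*(T)\otimes\Sigma$.

We claim that $c=\sigma(g)g^{-1}$ is constant. Since $c*D=\sigma(D)$, we have $tc'=cD-\sigma(D)c$ in a faithful representation. In a weight basis this reads $tc'_{ij}=p_{ij}c_{ij}$, where $p_{ij}$ involves only nonnegative powers of $t$ and has constant term in $\Sigma$. If $c_{ij}\ne0$, then $tc_{ij}'/c_{ij}$ lies in $\fro$ and has rational constant term. Hence $p_{ij}=0$, and the claim follows.

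Therefore $\Ad(c)A=\sigma(A)$ and $\sigma^n(g)=c^ng$ for all $n$. In particular $c$ has finite order, so $c=h\exp(2\pi ix)h^{-1}$ with $h\in G$ and $x\in\frt_\QQ$. Then $\sigma(ht^x)=c\,ht^x$, so $g_1=(ht^x)^{-1}g$ and $\wt A$ are fixed by $\sigma$. Finally, $(ht^x)*(\wt A+\bg_{\le0})\subset A+\frg(\fro)$.
\end{proof}

\begin{remark}\label{r:w}
The element $c$ normalizes $T$. So $\sigma(A)=wA$ for some $w\in W$, which is regular of order equal to the denominator of $\nu$. Conversely, suppose $A_\nu$ is regular and $\sigma(A)=wA$. Taking for $c$ a lift of $w$ of finite order, we obtain as above an element $\wt A\in\bg$ of irregular type $A$. In particular, isoclinic irregular types and homogeneous elements of slope $\nu$ exist whenever the denominator of $\nu$ is a regular number.
\end{remark}

We also need a description of $\Onil$ going back to Borho and Kraft \cite{BK}.

\begin{lemma}\label{l:limit}
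The set $\ov{\Onil}$ consists of all limits, as $\lambda\to0^+$, of elements $y_\lambda\in\lambda\cO$.
\end{lemma}

\begin{proof}
Use the notation of \S\ref{ss:Onil}. The orbit of $y$ under the unipotent radical of $P$ is open in $y+\frn_P$, since $\mathrm{ad}(y)$ is invertible on $\frn_P$. It is also closed, being an orbit of a unipotent group. Thus $\Ad(P)y=y_s+\cO_n+\frn_P$. If $G_c\subset G$ is a maximal compact subgroup, then $G=G_cP$ and
\[
\lambda\cO=\Ad(G_c)(\lambda y_s+\cO_n+\frn_P).
\]
By compactness, the set of limits is $\Ad(G_c)(\ov{\cO_n}+\frn_P)=\ov{\Onil}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:geom}: necessity}
Let $C\in\cO+t\frg[t]$ have irregular type $A$, and apply Lemma \ref{l:normal}. The group $G(K)\cap t^{-x}G(\fro)t^x$ contains an Iwahori subgroup $\bI_\infty\supset T$. By the Birkhoff decomposition
\[
G(K)=\bigcup_{\mu\in X_*(T)}\bI_\infty\, t^\mu\, G[t],
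\]
we can write $ht^xg_1=kt^{x'}\gamma$ with $k\in G(\fro)$, $x'=x+\mu$ and $\gamma\in G[t]$. Replace $C$ by $\gamma*C$, which is still in $\cO+t\frg[t]$. Now $t^{x'}*C\in k^{-1}*(A+\frt)$, so
\[
\Ad(t^{x'})C=Xt^\nu+(\text{lower powers of }t),\qquad X\in\Ad(G)A_\nu.
\]
In the grading defined by $x'$, the top component of $C$ is therefore $\psi_1=t^\nu\Ad(t^{-x'})X$, of degree $\nu$. It is conjugate to $\psi$ by \S\ref{ss:asf}. Since $\frg$ and $t\frg[t]$ are graded subspaces, we have $\psi_1\in\frg[t]$ and
\[
\psi_1(0)=\lim_{s\to+\infty}s^{-\nu}\Ad(s^{x'})C(0).
\]
This lies in $\ov{\Onil}$ by Lemma \ref{l:limit}. \qed

\subsection{Proof of Theorem \ref{th:geom}: sufficiency}
Apply Lemma \ref{l:normal} to any element of $\frg(K)$ of irregular type $A$, to obtain $x$ and $\wt A$. By \S\ref{ss:asf} we may take $\psi$ to be the top component $\wt A_\nu\in\bg_\nu$. Since $G\lr{t}=G[t,t^{-1}]\,G\tl{t}$, the hypothesis gives $g_0\in G[t,t^{-1}]$ and $e\in\ov{\Onil}$ with $\Ad(g_0)\psi\in e+t\frg[t]$. We claim that
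\begin{equation}\label{eq:span}
\bg=t\frg[t]+\Ad(g_0)\bigl([\bg,\psi]+\bg_{\le0}\bigr).
\end{equation}
The right side contains $t^k\frg$ for all but finitely many $k$. So a linear form that kills it is the pairing with $\Ad(g_0)z$ for some $z\in\bg$. Orthogonality to the three terms means that $\Ad(g_0)z\in\frg[t]$, $[z,\psi]=0$ and $z\in\bg_{<0}$. Lemma \ref{l:key} gives $z=0$, as claimed.

The subspace $t\frg[t]+\Ad(g_0)\bg_{\le0}$ has finite codimension, and nilpotent elements span $[\frg,\frg]$. So in \eqref{eq:span} we may replace $[\bg,\psi]$ by the span of $[Y_1,\psi],\dots,[Y_\ell,\psi]$, where each $Y_i$ is a power of $t$ times a nilpotent element of $\frg$. Put
\[
g_u=g_0\exp(u_1Y_1)\cdots\exp(u_\ell Y_\ell)\in G[t,t^{-1}],\qquad u\in\CC^\ell.
\]
The powers of $t$ occurring in $\Ad(g_u^{-1})$ are bounded independently of $u$. Hence there is $N\ge1$ with
\begin{equation}\label{eq:tail}
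t^{-N}\frg[t^{-1}]\subset\Ad(g_u)\bg_{\le0}\qquad\text{for all }u.
\end{equation}
Let $Q=\bg/(t\frg[t]+t^{-N}\frg[t^{-1}])$. Choose a finite-dimensional subspace $U\subset\bg_{\le0}$ such that $\Ad(g_0)U$ and $\Ad(g_0)\bg_{\le0}$ have the same image in $Q$.

For real $s>0$, let $\theta_s$ be the substitution $t\mapsto st$ followed by conjugation by $s^x$. It multiplies $\bg_r$ by $s^r$, preserves $\cO+t\frg[t]$, and satisfies $\theta_s(g*C)=\theta_s(g)*\theta_s(C)$. Define $F_s:\CC^\ell\times U\to Q$ by
\begin{align*}
F_s(u,Z)&=s^{-\nu}\bigl(g_u*(\theta_s\wt A+s^\nu Z)\bigr)\\
&=\Ad(g_u)\Bigl(\sum_{r}s^{r-\nu}\wt A_r+Z\Bigr)-s^{-\nu}tg_u'g_u^{-1}.
\end{align*}
This is a polynomial in $(s^{-1/n},u,Z)$ for suitable $n$. At $s=\infty$ it becomes $\Ad(g_u)(\psi+Z)$. The latter map sends $(0,0)$ to $e$ and has surjective differential there, by \eqref{eq:span}. By the implicit function theorem, the image of $F_s$ contains a fixed neighborhood of $e$ for all large $s$.

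By Lemma \ref{l:limit}, that neighborhood meets $s^{-\nu}\cO$ for large $s$. So there are $s,u,Z$ with
\[
g_u*(\theta_s\wt A+s^\nu Z)\in\cO+t\frg[t]+t^{-N}\frg[t^{-1}].
\]
By \eqref{eq:tail} we can remove the last term by changing $Z$ within $\bg_{\le0}$. Applying $\theta_s^{-1}$, we obtain an element of $\cO+t\frg[t]$ that is gauge equivalent to an element of $\wt A+\bg_{\le0}$. It has irregular type $A$ by Lemma \ref{l:normal}. \qed

\section{The spherical module and Hessenberg varieties}\label{s:alg}

In this section $G$ is almost simple and simply connected, and $\psi$ is homogeneous of slope $\nu>0$. Cohomology has complex coefficients.

\subsection{The polynomial representation}
The affine Weyl group $\Wa=X_*(T)\rtimes W$ acts on $R=\CC[\frt]$ by $(wf)(y)=f(w^{-1}y)$. We regard the affine roots $a=\alpha+k$ as elements of $R$, and write $\Delta_af=(f-s_af)/a$. For a simple affine root $a$, put
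\[
s_a\star f=f-(a-\nu)\Delta_af=s_af+\nu\Delta_af.
\]
This is the action of $\Wa$ in the polynomial representation of the trigonometric Cherednik algebra. Call an ideal of $R$ \emph{stable} if these operators preserve it. Let $J$ be the largest stable ideal whose elements vanish at $\nu\rho^\vee$, where $\rho^\vee$ is half the sum of the positive coroots.

\begin{lemma}\label{l:J}
As representations of $W$, we have $(R/J,\star)\cong L_\nu(\triv)$.
\end{lemma}

\begin{proof}
Let $\Wa$ act on the ring $\CC\tl{\frt^*}$ of formal functions at $0\in\frt^*$, with translation by $\lambda\in X_*(T)$ acting as multiplication by $e^\lambda$. Cherednik's operators
\[
\sT_\xi=\partial_\xi-\nu\sum_{\alpha>0}\frac{\xi(\alpha^\vee)}{1-e^{-\alpha^\vee}}(1-s_\alpha)+\nu\xi(\rho^\vee),\qquad\xi\in\frt^*,
\]
commute with each other. For $f\in R$ and $a$ a simple affine root, they satisfy
\begin{equation}\label{eq:cher}
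f(\sT)\,s_a=s_a\,(s_af)(\sT)+\nu(\Delta_af)(\sT).
\end{equation}
See \cite[Theorems 2.6 and 3.6]{Op}, applied to the coroot system with $k=-\nu$. The identities are stated there on the span of exponentials, and extend to $\CC\tl{\frt^*}$ by density.

Let $\delta$ be evaluation at $0$, and let $\cA=\CC\tl{\frt^*}\rtimes W$. Since $\frac1{1-e^{-z}}-\frac1z$ is a power series, $\sT_\xi-\sD_\xi\in\cA$. Moreover $\sD_\xi\cA\subset\cA+\sum_\eta\cA\sD_\eta$, so the same holds for $\sT$. The algebra generated by $\cA$ and the $\sD_\xi$ is therefore equal both to $\cA\cdot R(\sD)$ and to $\cA\cdot R(\sT)$. As $\delta\cA=\CC\delta$, we get
\[
\delta R(\sT)=\delta R(\sD).
\]
By \S\ref{ss:L}, the right side is the graded dual of $L_\nu(\triv)$. It is isomorphic to $L_\nu(\triv)$ as a $W$-module, since representations of $W$ are self-dual.

The form $\delta$ is $\Wa$-invariant, so \eqref{eq:cher} and the formula for $\sT_\xi$ give
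\[
\delta f(\sT)s_a=\delta\,(s_a\star f)(\sT),\qquad \delta f(\sT)1=f(\nu\rho^\vee).
\]
Thus $f\mapsto\delta f(\sT)$ is $W$-equivariant, and its kernel is a stable ideal vanishing at $\nu\rho^\vee$. Conversely, if $f\in J$, the same two formulas show that $\delta f(\sT)$ kills $w\cdot 1$ for all $w\in\Wa$. These are the functions $e^\lambda$, so $\delta f(\sT)=0$ by density. Hence the kernel is $J$.
\end{proof}

\subsection{A representative of $\psi$}\label{ss:kostant}
Let $\bI\subset G\tl{t}$ be the preimage of $B$. For $w\in\Wa$, choose a lift $\dot w\in G[t,t^{-1}]$ of the form $t^{-\lambda}\dot u$, where $w$ is $u\in W$ followed by translation by $\lambda$. It carries the root space of $a$ to that of $wa$.

Let $(e,2\rho^\vee,e_-)$ be a principal $\mathfrak{sl}_2$-triple. The map $\chi$ sends the Kostant slice $e+\frg^{e_-}$ isomorphically onto $\frg/\!/G$. Write $\chi(\psi)=\chi(Xt^\nu)$ with $X$ in the slice. Then $\psi_0=t^\nu\Ad(t^{-\nu\rho^\vee})X$ is the point of the slice above $\chi(\psi)$. The fundamental invariants of $\psi$ lie in $t\CC[t]$, so
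\[
\psi_0\in e+t\frg[t]\subset\Lie\bI.
\]
Choose $v\in\Wa$ such that $x=v(\nu\rho^\vee)$ lies in the closed fundamental alcove. From now on we grade $\bg$ by this $x$, and replace $\psi$ by its conjugate $\Ad(\dot v)\psi_0\in\bg_\nu$.

\subsection{Hessenberg varieties}
Let $L$ be the connected reductive subgroup of $G[t,t^{-1}]$ with Lie algebra $\bg_0$. Its Weyl group is the stabilizer $W_x\subset\Wa$. For $w\in\Wa$, put
\[
B_w=L\cap\dot w\bI\dot w^{-1},\qquad V=\bg_\nu,\qquad V_w=V\cap\Ad(\dot w)\Lie\bI,
\]
\[
\Hess_w=\{l\in L/B_w:\ \Ad(l^{-1})\psi\in V_w\}.
\]
Here $B_w$ is a Borel subgroup of $L$. By \S\ref{ss:kostant}, $\Hess_v\ne\varnothing$.

Let $I\subset R$ be the ideal generated by the $W_x$-invariants that vanish at $x$. We use the following facts about coinvariant algebras \cite{BGG}.
\begin{itemize}
\item Sending a character $\xi$ of $T$ to $\xi(x)+c_1(L\times^{B_w}\CC_\xi)$ identifies $R/I$ with $H^*(L/B_w)$. In particular, $f$ is invertible modulo $I$ if $f(x)\ne0$.
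\item If $b$ is an affine root with $b(x)=0$, then $\Delta_bI\subset I$.
\item If $(\Delta_{a_1}\cdots\Delta_{a_k}f)(x)=0$ for all $k\ge0$ and all simple affine roots $a_i$ vanishing at $x$, then $f\in I$.
\end{itemize}
The first fact gives a restriction map $R\to H^*(\Hess_w)$. It also shows that the Euler class of $L\times^{B_w}(V/V_w)$ is represented by the following product over affine roots:
\[
e_w=\prod_{b(x)=\nu,\ w^{-1}b<0}(b-\nu).
\]

\begin{lemma}\label{l:hess}
An element $f\in R$ restricts to zero in $H^*(\Hess_w)$ if and only if $e_wf\in I$. In particular, $e_v\notin I$.
\end{lemma}

\begin{proof}
The variety $\Hess_w$ is the fiber at $\psi$ of the projective map $\pi:L\times^{B_w}V_w\to V$. Let $\phi\in V_w$ be regular semisimple. The image of $d\pi$ at $(1,\phi)$ is $[\bg_0,\phi]+V_w$. An element $z\in\bg_{-\nu}$ orthogonal to this image commutes with $\phi$ and lies in $\Ad(\dot w)\frg[t]$. So $z=0$ by Lemma \ref{l:key}.

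Thus $\pi$ is smooth over the regular semisimple locus $V^{\mathrm{rs}}$, and $\Hess_w$ is the transverse zero locus of a section of $L\times^{B_w}(V/V_w)$. Consequently
\[
\int_{\Hess_w}fg=\int_{L/B_w}e_wfg\qquad\text{for all }g\in R.
\]
By Poincar\'e duality on $L/B_w$, we have $e_wf\in I$ exactly when $f|_{\Hess_w}$ is orthogonal to the image $H$ of $R$ in $H^*(\Hess_w)$. It remains to see that the intersection form is nondegenerate on $H$.

For a smooth projective family over a smooth connected variety, Deligne \cite[4.1.1 and 4.2.6]{De} proved two facts about the cohomology of a fiber. Every monodromy-invariant class extends to any smooth compactification of the total space, and the monodromy representation is semisimple. Apply them to $\pi$ over $V^{\mathrm{rs}}$, using a compactification of $L\times^{B_w}V_w$. This vector bundle has cohomology $R/I$, so the first fact shows that $H$ is the space of monodromy invariants. By the second, the nondegenerate invariant form on $H^*(\Hess_w)$ remains nondegenerate on $H$.
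\end{proof}

\begin{prop}\label{p:ideal}
We have $f\in J$ if and only if $wf$ restricts to zero in $H^*(\Hess_w)$ for every $w\in\Wa$.
\end{prop}

\begin{proof}
By Lemma \ref{l:hess}, we must show that $J$ equals the ideal
\[
J'=\{f\in R:\ e_w\cdot wf\in I\text{ for all }w\in\Wa\}.
\]

\emph{Step 1: $J'\subset J$.} Let $f\in J'$. Since $e_v\notin I$, the element $vf$ is not invertible modulo $I$. So $f(\nu\rho^\vee)=(vf)(x)=0$, and it suffices to show that $J'$ is stable.

Let $a$ be a simple affine root, let $w\in\Wa$, and put $b=wa$. We need
\begin{equation}\label{eq:need}
e_w(b-\nu)\Delta_b(wf)\in I.
\end{equation}
The set of roots made negative by $(ws_a)^{-1}$ is obtained from the set made negative by $w^{-1}$ on replacing $-b$ with $b$. Hence $e_{ws_a}$ divides $(b-\nu)e_w$, and so
\[
e_w(b-\nu)(wf-ws_af)\in I.
\]
If $b(x)\ne0$, we divide by $b$ and obtain \eqref{eq:need}. If $b(x)=0$, then $s_be_w=e_{s_bw}=e_{ws_a}=e_w$. In that case $e_w\Delta_b(wf)=\Delta_b(e_w\cdot wf)\in I$, which again gives \eqref{eq:need}.

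\emph{Step 2: $J\subset J'$.} For $f\in J$ and $a$ simple, $J$ contains $(a-\nu)\Delta_af$, hence also $(a-\nu)s_af=(a-\nu)(f-a\Delta_af)$. Iterating along a reduced word gives
\begin{equation}\label{eq:walk}
\Bigl(\prod_{b>0,\ w^{-1}b<0}(b-\nu)\Bigr)\,wf\in J\qquad(f\in J,\ w\in\Wa).
\end{equation}
Take $w=v^{-1}$ and evaluate at $\nu\rho^\vee=v^{-1}x$. Each factor $b-\nu$ takes the value $(vb)(x)-\nu\le-\nu<0$. Therefore $f(x)=0$ for all $f\in J$.

If $a$ is simple and $a(x)=0$, then $a-\nu$ is invertible modulo $I$, so $\Delta_a$ preserves $J+I$. All elements of $J+I$ vanish at $x$. The third fact on coinvariants now gives $J\subset I$.

Finally, every affine root with $b(x)=\nu$ is positive. So the product in \eqref{eq:walk} is $e_w$ times a unit modulo $I$, and \eqref{eq:walk} yields $e_w\cdot wf\in I$.
\end{proof}

\section{Proof of the remaining results}\label{s:end}

\subsection{The Springer sheaf}\label{ss:spr}
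Let $\wt\cN=G\times^B\frn\to\cN$ be the Springer resolution, and let $\cF$ be the direct image of the constant sheaf. It is equivariant for $G\times\Gm$, where $\Gm$ acts by scaling. Taking first Chern classes of characters identifies $H^*_{G\times\Gm}(\wt\cN)$ with $R[\hbar]$, where $\hbar$ is the scaling character. We need three classical facts.
\begin{enumerate}
\item $W$ acts on $\cF$. For a nilpotent orbit $\cO$, the $E_\cO$-isotypic summand is a shift of $E_\cO\otimes\IC(\ov\cO)$ \cite{BM}.
\item A simple reflection $s_\alpha$ acts on $R[\hbar]$ by $1-(\alpha+\hbar)\Delta_\alpha$.
\item Springer fibers have no odd cohomology \cite{DLP}.
\end{enumerate}
Since signs matter, we recall the reason for (2). The partial resolution attached to the minimal parabolic $P_\alpha$ contracts the divisor $G\times^B\frn_{P_\alpha}$, whose class is $\alpha+\hbar$. The direct image of the constant sheaf under this contraction has two summands, embedded by the classes $1$ and $\alpha+\hbar$. The reflection $s_\alpha$ acts on them by $+1$ and $-1$ \cite{BM}. Its eigenspaces are therefore $R^{s_\alpha}[\hbar]$ and $(\alpha+\hbar)R^{s_\alpha}[\hbar]$, which is (2).

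\begin{theorem}\label{th:local}
Let $\psi$ be homogeneous of slope $\nu>0$, and let $\cO$ be a nilpotent orbit. Then $\Gr_{\psi,\ov\cO}\ne\varnothing$ if and only if $E_\cO$ occurs in $L_\nu(\triv)$.
\end{theorem}

\begin{proof}
The first condition says that $\chi(\psi)\in\chi(\ov\cO+t\frg\tl{t})$. Both conditions can thus be checked separately on the center and the simple factors of $\frg$, and both hold on the center. So we may work in the setting of Section \ref{s:alg}, with $\psi$ as in \S\ref{ss:kostant}.

Choose $n>0$ with $nx\in X_*(T)$ and $n\nu\in\ZZ$. Let $S=\Gm$ act on $G\lr{t}$ by $s\cdot g(t)=s^{nx}g(s^nt)$, and write $H_S^*(\mathrm{pt})=\CC[\epsilon]$. Then $S$ acts on $\Gr_\psi$ and on
\[
\Fl_\psi=\{g\in G\lr{t}/\bI:\ \Ad(g^{-1})\psi\in\Lie\bI\}.
\]
For $l\in L$ and $w\in\Wa$ we have
\begin{equation}\label{eq:weight}
s\cdot(l\dot w)=l\dot w\,s^{n\,w^{-1}x}.
\end{equation}
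By the Bruhat decomposition for the parahoric subgroup of $x$, every point of $G\lr{t}/\bI$ flows to some $l\dot w\bI$ as $s\to0$. Hence $\Fl_\psi^S$ is the disjoint union of the $\Hess_w$, for $w\in W_x\backslash\Wa$.

Let $Y\subset\Gr_\psi$ be an $S$-stable projective subvariety, and let $\wt Y\subset\Fl_\psi$ be its preimage. The map $g\mapsto(\Ad(g^{-1})\psi)|_{t=0}$ has weight $-n\nu$ under $S$. It gives a Cartesian square
\[
\begin{CD}
[\wt Y/S] @>>> [\wt\cN/(G\times\Gm)]\\
@VVV @VVV\\
[Y/S] @>{\ev}>> [\cN/(G\times\Gm)].
\end{CD}
\]
By proper base change, pullback is a $W$-equivariant map
\[
R[\hbar]\longrightarrow H^*_S(\wt Y)=H_S^*(Y,\ev^*\cF),\qquad \hbar\mapsto-n\nu\epsilon.
\]
Set $\epsilon=1/n$, so that $\hbar=-\nu$. By \S\ref{ss:spr}(2) and the localization theorem, we obtain a $W$-equivariant map
\[
\kappa_Y:(R,\star)\longrightarrow H_S^*(\wt Y)/(\epsilon-1/n)\cong H^*(\wt Y^S).
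\]
By \eqref{eq:weight}, the line bundle of a character $\xi$ restricts on $L/B_w$ to that of the linear part of $w\xi$, with $S$ acting by the weight $n\,(w\xi)(x)$. So on $\wt Y\cap\Hess_w$ the class $\kappa_Y(f)$ is the restriction of $wf$. Every $\Hess_w$ lies in some $\wt Y$, and Proposition \ref{p:ideal} gives
\[
J=\bigcap_Y\ker\kappa_Y.
\]
By Lemma \ref{l:J}, $E_\cO$ occurs in $L_\nu(\triv)$ if and only if it occurs in the image of some $\kappa_Y$.

If it occurs in the image of $\kappa_Y$, then $\ev^*\IC(\ov\cO)\ne0$ by \S\ref{ss:spr}(1). So $Y$ meets $\Gr_{\psi,\ov\cO}$.

Conversely, suppose $\Gr_{\psi,\ov\cO}$ is nonempty. Being ind-projective and $S$-stable, it contains a fixed point. Let $Y$ be that point, so that $\wt Y$ is the Springer fiber of an element of $\ov\cO$. The lowest cohomology sheaf of $\IC(\ov\cO)$ has the invariant section $1$, which is nonzero in every stalk over $\ov\cO$. Its tensor product with a nonzero vector of $E_\cO$ is a homogeneous $E_\cO$-isotypic class in $R[\hbar]$ with nonzero image in $H_S^*(\wt Y)$. By \S\ref{ss:spr}(3), $H_S^*(\wt Y)$ is a free graded $\CC[\epsilon]$-module. A nonzero homogeneous element of such a module stays nonzero at $\epsilon=1/n$. Hence $E_\cO$ occurs in the image of $\kappa_Y$.
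\end{proof}

\subsection{Proof of Theorems \ref{th:alg} and \ref{th:intro}}
Theorem \ref{th:alg} is Theorem \ref{th:geom} combined with Theorem \ref{th:local} for the orbit $\Onil$. In Theorem \ref{th:intro}, irregular types and homogeneous elements of slope $\nu$ exist by Remark \ref{r:w}. So Theorem \ref{th:alg} gives (1)$\Leftrightarrow$(2), and Theorem \ref{th:local} gives (2)$\Leftrightarrow$(3). \qed

\subsection{Proof of Theorem \ref{th:levi}}
Regular elements of $W$ of a given order are conjugate \cite{Sp}, so we may assume $\sigma(A)=wA$. The element $w$ lies in the Weyl group of $M$. By Remark \ref{r:w}, $A$ is an isoclinic irregular type for $M$, and one element $\psi\in\fm\lr{t}$ serves in Theorem \ref{th:geom} for both $M$ and $G$.

The connected center of $M$ acts on the ind-projective variety $\Gr_{\psi,\ov{\Onil}}$. Its fixed locus in $G\lr{t}/G\tl{t}$ is $M\lr{t}/M\tl{t}$. By Borel's fixed point theorem, $\Gr_{\psi,\ov{\Onil}}$ is nonempty exactly when $\psi$ is $M\lr{t}$-conjugate into
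\[
(\fm\cap\ov{\Onil})+t\fm\tl{t}.
\]
The set $\fm\cap\ov{\Onil}$ is the union of the closures of the nilpotent $M$-orbits $\cO'$ that it contains. By Theorem \ref{th:geom}, $DS_G(A,\cO)$ is therefore solvable exactly when $DS_M(A,\cO')$ is solvable for one of these orbits. By Theorem \ref{th:alg} for $M$, the problems $DS_M(A,\cO')$ and $DS_M(\nu,\cO')$ have the same answer. \qed

\end{document}
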